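\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[Failure of the vanishing diffusivity and hydrostatic limits]{Failure of the vanishing diffusivity and hydrostatic limits for the viscous primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the primitive equations of the ocean and atmosphere with a fixed horizontal viscosity, and show that the non-diffusive system is not, in general, the limit of its globally well-posed approximations. For a dense set of temperature profiles $T_*(z)$, which are H\"older continuous with every exponent less than one, we construct unforced strong solutions whose smooth initial data converge uniformly to the rest state $(0,T_*)$, but which have no subsequence converging to a weak solution as the vertical viscosity and diffusivity vanish. The limiting velocity is zero, yet a vertical heat flux survives and changes the stratification. If the vertical viscosity vanishes fast enough, the dissipation of temperature variance survives as well. With a force tending to zero in $C^\infty$, the same failure occurs for any fixed vertical viscosity, including zero, and in the small aspect ratio limit of the viscous non-diffusive Boussinesq equations. None of this is possible when $T_*\in H_0^1$. The proof uses an infinitesimal shear flow to suppress the statically stable parts of the profile, and a moving shear front to remove the unstable parts before they saturate.
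\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The primitive equations describe the large scale motion of the ocean and the atmosphere. They are obtained from the Boussinesq equations in a thin layer by replacing the vertical momentum equation with the hydrostatic balance. In order to treat the two models together, we consider the system
\begin{gather}
\partial_tv+(v\cdot\nabla_H)v+w\partial_zv+\nabla_Hp-\Delta_Hv-\mu\partial_z^2v=F,\label{1.1}\\
\varepsilon^2\big(\partial_tw+v\cdot\nabla_Hw+w\partial_zw-\Delta_Hw-\mu\partial_z^2w\big)+\partial_zp+T=0,\label{1.2}\\
\nabla_H\cdot v+\partial_zw=0,\label{1.3}\\
\partial_tT+v\cdot\nabla_HT+w\partial_zT-\kappa_H\Delta_HT-\kappa\partial_z^2T=0.\label{1.4}
\end{gather}
Here $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, $T$ is the temperature, $p$ is the pressure, $F$ is a given force, and $\nabla_H$, $\Delta_H$ act in $(x,y)$. The nonnegative constants $\varepsilon,\mu,\kappa,\kappa_H$ are the aspect ratio, the vertical viscosity, and the vertical and horizontal diffusivities. The primitive equations correspond to $\varepsilon=0$. The horizontal viscosity is always equal to one, and the Coriolis parameter is taken to be zero. We keep the sign convention of \cite{CLT20} in \eqref{1.2}, so that the potential energy is $\int zT$.

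Global weak solutions of the primitive equations with full viscosity and diffusivity were constructed by Lions--Temam--Wang \cite{LTW}, and global strong solutions by Cao--Titi \cite{CT07}. Much of the dissipation has since been removed. With full viscosity, either of the two diffusivities is enough, see Cao--Titi \cite{CT12} and Cao--Li--Titi \cite{CLT14a,CLT14b}. The vertical viscosity can be dropped as well: Cao--Li--Titi proved global well-posedness for $\mu=0$ with only horizontal diffusivity in \cite{CLT16}, and with only vertical diffusivity in \cite{CLT20}; see also Cao--Li--Titi--Wang \cite{CLTW}. The limit $\varepsilon\to0$ was justified by Az\'erad--Guill\'en \cite{AG} and Li--Titi \cite{LT} in the absence of temperature, and by Pu--Zhou \cite{PZ} with a diffusive temperature.

The remaining case is that of no diffusivity at all, in which \eqref{1.4} becomes
\begin{equation}\label{1.5}
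\partial_tT+\nabla_H\cdot(vT)+\partial_z(wT)=0 .
\end{equation}
For this system, local well-posedness and global stability near a stable stratification were recently studied in two dimensions by Luo--Wang--Du \cite{LWD} and Luo--Wang \cite{LW}. For large data one would like to obtain at least weak solutions, by letting $\kappa\to0$ in the solutions of \cite{CLT14a,CLT20}, or by letting $\varepsilon\to0$. The obstacle is the product $wT$, both of whose factors are only known to converge weakly. There are reasons to expect this obstacle to be a technical one. For fixed $\varepsilon,\mu>0$, the theory of DiPerna--Lions \cite{DL} gives strong convergence of $T$ and excludes anomalous dissipation. For $\varepsilon=0$, a combination of $\nabla_H\cdot v$ with the vertical primitive of $T$ is more regular than either term, as was discovered in \cite{CLT20}. This combination resembles the effective viscous flux, by means of which Lions \cite{Lions} propagates compactness of the density in compressible flows.

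The aim of this paper is to show that the obstacle is real. Both limits can fail to satisfy \eqref{1.5}, even when the initial data converge uniformly to a state of rest.

We work on $\Omega=\TT^2\times(0,1)$, where $\TT=\mathbb R/2\pi\mathbb Z$ carries the normalized measure. As in \cite{CLT20}, the boundary conditions are encoded by symmetry:
\begin{equation}\label{1.6}
\begin{gathered}
v,w,p,T\ \text{ are $2$-periodic in }z,\\
v,p\ \text{ are even in }z,\qquad w,T\ \text{ are odd in }z.
\end{gathered}
\end{equation}
In particular $w=T=0$ and $\partial_zv=0$ at $z=0,1$. We write $\|\cdot\|_q$ for the $L^q$ norm in the space variables. A strong solution on $(0,\tau)$ is one for which
\[
(v,\varepsilon w,T)\in L^\infty_tH^2,\qquad \nabla_H(v,\varepsilon w)\in L^2_tH^2,\qquad \partial_t(v,\varepsilon w,T)\in L^2_tH^1 .
\]

We now describe the rest states. Fix a smooth $1$-periodic function $g_+$, with $0\le g_+\le1$ and $\int_0^1g_+=0.48$, whose support in one period lies in $(0,\frac12)$. Set
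\[
g=g_+-g_+(\cdot-\tfrac12),\qquad s=z-\tfrac12,\qquad \varphi(s)=e^{1/\sqrt s}.
\]

\begin{definition}\label{def1}
The class $\mathcal P$ consists of the continuous functions $T_*$ on $[0,1]$ which vanish near $0$ and $1$, are smooth away from $z=\frac12$, and satisfy, for some $s_*\in(0,\frac14)$,
\[
T_*'=0\quad\text{for }-s_*<s<0,\qquad T_*'=s^{-3}g(\varphi(s))\quad\text{for }0<s<s_* .
\]
\end{definition}

By Lemma \ref{lem1} below, $\mathcal P\subset C^\alpha$ for every $\alpha<1$, and every function in $C_c^\infty(0,1)$ is a limit in $C^\alpha$ of elements of $\mathcal P$. Our main result concerns the unforced primitive equations in the limit of vanishing vertical mixing.

\begin{theorem}\label{thm1}
Let $T_*\in\mathcal P$ and $\tau\in(0,1]$. There is a constant $c>0$ with the following property. Let $\varepsilon=\kappa_H=0$ and $F=0$, and let $\mu_j,\kappa_j$ be any positive sequences tending to zero. Then there are smooth initial data with
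\begin{equation}\label{1.7}
v_{0,j}\to0\ \text{ in }C^\infty,\qquad T_{0,j}\to T_*\ \text{ uniformly},
\end{equation}
for which the strong solutions of \eqref{1.1}--\eqref{1.4}, \eqref{1.6} satisfy:

(i) $v_j\to0$ strongly and $w_j\rightharpoonup0$ weakly in $L^2(\Omega\times(0,\tau))$, but
\[
\liminf_{j\to\infty}\int_0^\tau\|\nabla_Hv_j\|_2^2\,dt\ge c,\qquad
\limsup_{j\to\infty}\int_0^\tau\!\!\int_\Omega w_jT_j\le-c .
\]

(ii) Every weak-$*$ limit point $T$ of $T_j$ depends only on $(z,t)$, is weakly continuous in time with $T|_{t=0}=T_*$, and obeys
\[
\int_0^1z\,T(z,\tau)\,dz\le\int_0^1z\,T_*(z)\,dz-c .
\]
In particular, no subsequence of $(v_j,w_j,T_j)$ converges to a distributional solution of \eqref{1.5}.

Moreover, there is a positive function $\bar\mu$, depending only on $T_*$ and $\tau$, such that if $\mu_j\le\bar\mu(\kappa_j)$, then also
\[
\liminf_{j\to\infty}\ \kappa_j\int_0^\tau\|\partial_zT_j\|_2^2\,dt\ge c .
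\]
\end{theorem}

With the help of a vanishing force, the result extends to every way of approaching the non-diffusive primitive equations within \eqref{1.1}--\eqref{1.4}. This includes the limit $\kappa\to0$ in the system of \cite{CLT20}, the vanishing diffusivity limit in the system of \cite{CT07}, and the hydrostatic limit of the fully viscous, non-diffusive Boussinesq equations.

\begin{theorem}\label{thm2}
Let $T_*\in\mathcal P$ and $\tau\in(0,1]$. There is a constant $c>0$ with the following property. Let $\mu_j\ge0$ be any bounded sequence, and let $(\varepsilon_j,\kappa_j,\kappa_{H,j})\ne0$ be any sequence of nonnegative triples tending to zero. Then there are smooth initial data satisfying \eqref{1.7}, with $w_{0,j}=0$, and forces $F_j=F_j(z,t)\to0$ in $C^\infty$, for which conclusions (i) and (ii) of Theorem \ref{thm1} hold. If $\varepsilon_j=0$ for all $j$, then also
\begin{equation}\label{1.8}
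\liminf_{j\to\infty}\int_0^\tau\big(\kappa_{H,j}\|\nabla_HT_j\|_2^2+\kappa_j\|\partial_zT_j\|_2^2\big)\,dt\ge c .
\end{equation}
\end{theorem}

The regularity of $T_*$ in these theorems is optimal on both the H\"older scale and the $L^2$ Sobolev scale.

\begin{theorem}\label{thm3}
Let $T_*\in H_0^1(0,1)$ and $\tau\in(0,1]$. Every strong solution of \eqref{1.1}--\eqref{1.4}, \eqref{1.6} satisfies
\begin{multline*}
\sup_{0\le t\le\tau}\|(v,\varepsilon w,T-T_*)\|_2^2+\int_0^\tau\big(\|\nabla_Hv\|_2^2+\kappa_H\|\nabla_HT\|_2^2+\kappa\|\partial_zT\|_2^2\big)dt\\
\le C\Big(\|(v_0,\varepsilon w_0,T_0-T_*)\|_2^2+\int_0^\tau\|F\|_2^2\,dt+\kappa\Big),
\end{multline*}
where $C$ depends only on $\|T_*'\|_2$.
\end{theorem}

\begin{remark}
(i) The solutions in Theorem \ref{thm1} exist globally and are unique by \cite{CLT14a}. Our data and forces are independent of $y$ and have $v^2=0$. For Theorem \ref{thm2}, the relevant existence results are those of \cite{CT07,CLT14a,CLT14b,CLT16,CLT20} when $\varepsilon=0$, and those of \cite{Chae,DP,HL,LLT} for the planar Boussinesq equations when $\varepsilon>0$. Their estimates are not affected by a smooth force or by additional dissipation. Our proof uses only the equations satisfied by a strong solution.

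(ii) We do not decide whether the non-diffusive primitive equations have global weak solutions. We show that the compactness statement on which the usual construction would rest is false. The approximating data depend on $j$, and we make no claim about a single smooth datum used for all $j$.

(iii) Failure of the hydrostatic limit for stratified fluids was previously known in the inviscid case, where the limit system is ill-posed; see Bianchini--Coti Zelati--Ertzbischoff \cite{BCE}. Bardos--Boutros--Titi \cite{BBT} obtained anomalous dissipation of energy or enstrophy for a hydrostatic flow as the \emph{horizontal} viscosity vanishes. For anomalous dissipation of passive scalars in prescribed rough flows, see \cite{AV,DEIJ}. In the viscous systems studied by Tzavaras \cite{Tz}, oscillations which are present in the data persist. Here the horizontal viscosity is fixed, the scalar drives the flow, and the oscillations arise from uniformly convergent data.
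\end{remark}

Let us explain the main difficulties and ideas. For solutions of horizontal period $2\pi/k$, with $k$ large, the momentum equations reduce to $\partial_z^2w\approx T-\av T$, where $\av T$ is the horizontal mean. This is the two-scale form of the cancellation found in \cite{CLT20}. The resulting Rayleigh--Taylor growth rates at a rest state are bounded by $C\|T_*\|_\infty$, uniformly in $k$, however rough $T_*$ is. The reason is that the unstable layers, where $T_*'>0$, are balanced by the stable layers between them.

The first idea is to destroy this balance. A horizontal current of size $\sigma/k$ is infinitesimal, but on the scale of one period it has speed $\sigma$. If the stable layers move quickly, they feel only the horizontal average of $w$, which is zero. The growth rate then becomes proportional to the positive variation of $T_*$, which is infinite.

This is not yet enough. The thinnest layers grow fastest, but they saturate at a tiny amplitude, after which their behavior cannot be followed. The second idea is to remove them in time. We let a front of very strong shear travel upward through the profile. Behind the front, the temperature does not contribute to $w$, by an averaging lemma in the spirit of Golse--Lions--Perthame--Sentis \cite{GLPS}. Nothing comes back through the front, since it moves faster than the fluid. When the front is at $s=a$, the growth rate is of order $a^{-2}$, which is not integrable at $a=0$. An arbitrarily small seed therefore reaches a fixed size in a bounded time. The front is the tail of a heat kernel, so a small vertical viscosity produces it without any force.

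Infinite amplification in finite time also underlies the non-uniqueness scenarios of Jia--\v Sver\'ak \cite{JS} and Vishik \cite{Vishik}. To pass from linear to nonlinear growth we follow the scheme of Guo--Strauss \cite{GS} and Grenier \cite{Grenier}. A first order approximation suffices, because a weighted energy estimate bounds the growth rate of the error by less than $\frac32$ times that of the approximate solution.

Section \ref{sec2} contains the rescaled system and two compactness lemmas. The shear front is constructed and analyzed in Section \ref{sec3}, and the theorems are proved in Section \ref{sec4}. The rescaled equations are derived in Appendix A.

\section{Preliminaries}\label{sec2}

\begin{lemma}\label{lem1}
Let $\alpha\in(0,1)$. Then $\mathcal P\subset C^\alpha$, and the closure of $\mathcal P$ in $C^\alpha$ contains $C_c^\infty(0,1)$. Moreover,
\begin{equation}\label{2.1}
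\int_a^{s_*}s^{-3}g_+(\varphi(s))\,ds=0.24\,a^{-2}+O(1)\qquad\text{as }a\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be continuous and periodic with mean zero. Its primitive is bounded, and $s^{-3}/\varphi'(s)=-2s^{-3/2}e^{-1/\sqrt s}$. Integration by parts therefore gives
\[
\Big|\int_{s_1}^{s_2}s^{-3}h(\varphi(s))\,ds\Big|\le Ce^{-1/(2\sqrt{s_2})},\qquad 0<s_1<s_2\le\tfrac12 .
\]
Taking $h=g_+-0.48$ yields \eqref{2.1}. Taking $h=g$ shows that the improper integral $R(s)=\int_0^s\xi^{-3}g(\varphi(\xi))\,d\xi$ exists, with $|R|\le Ce^{-1/(2\sqrt s)}$ and $|R'|\le s^{-3}$. Interpolating between these bounds, we find $\|R\|_{C^\alpha([0,d])}=O(d^N)$ as $d\to0$, for every $N$. Hence $\mathcal P\subset C^\alpha$.

Extend $R$ by zero to $s<0$, and let $\chi\in C_c^\infty(-1,1)$ equal one near $0$. For $f\in C_c^\infty(0,1)$ and small $d$, the function $f+\chi(s/d)\big(f(\frac12)-f+R\big)$ belongs to $\mathcal P$, and its distance from $f$ in $C^\alpha$ is $O(d^{1-\alpha})$.
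\end{proof}

From now on we use the variables $(X,z)\in D=\TT\times(0,1)$. We write $\av f$ for the mean in $X$, and $\widetilde f=f-\av f$. For $\delta\ge0$, let
\[
\G_\delta=(-\partial_z^2-\delta^2\partial_X^2)^{-1},
\]
with zero boundary values at $z=0,1$. By the maximum principle, $\|\G_\delta f\|_\infty\le\frac18\|f\|_\infty$. On the mode $e^{ilX}$, this operator has a symmetric kernel $G_l(z,z')$ with
\begin{equation}\label{2.2}
0\le G_l\le\tfrac14,\qquad|\partial_zG_l|\le1 .
\end{equation}
Indeed, $G_l$ is dominated by the kernel $\min(z,z')(1-\max(z,z'))$ of $\G_0$; it increases for $z<z'$ and decreases for $z>z'$; it is convex on each side; and its derivative jumps by $-1$ at $z'$.

Let $\HH=L^2((0,\tau)\times\TT;H_0^1(0,1))$, with norm $\|\partial_zf\|_{L^2(D\times(0,\tau))}$. Set $e_n=\sqrt2\sin n\pi z$ and $f_n=\int_0^1fe_n\,dz$. Then $\|\G_\delta f\|_\HH^2\le\sum_nn^{-2}\|f_n\|_{L^2}^2$. Consequently, along any sequence of functions $f$ and parameters $\delta$,
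\begin{equation}\label{2.3}
\|f\|_{L^2}\le C\ \text{ and }\ \|f_n\|_{L^2}\to0\text{ for each }n\quad\Longrightarrow\quad\|\G_\delta f\|_\HH\to0 .
\end{equation}

Let $k\in\mathbb N$, and let $\sigma(z,t)$ be smooth, even and $2$-periodic in $z$. We solve \eqref{1.1}--\eqref{1.4} with
\begin{equation}\label{2.4}
\begin{gathered}
v|_{t=0}=k^{-1}(\sigma(z,0),0),\qquad w|_{t=0}=0,\qquad T|_{t=0}=T_0(kx,z),\\
F=k^{-1}(\partial_t\sigma-\mu\partial_z^2\sigma,\,0).
\end{gathered}
\end{equation}
By uniqueness, $v^2=0$ and the solution is a function of $(X,z,t)$, where $X=kx\in\TT$. Put
\begin{gather*}
v^1=k^{-1}(\sigma+U),\qquad\delta=\varepsilon k,\qquad\nu=\kappa_Hk^2,\\
\omega=\partial_zU-\delta^2\partial_Xw,\qquad\mathcal D=\partial_t+(\sigma+U)\partial_X+w\partial_z .
\end{gather*}
Then $U$ and $\omega$ vanish at $t=0$, we have $\|\nabla_Hv\|_2=\|\partial_zw\|_2$, and (see Appendix A)
\begin{gather}
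\mathcal DT=\nu\partial_X^2T+\kappa\partial_z^2T,\qquad\partial_XU+\partial_zw=0,\label{2.5}\\
k^{-2}\big(\mathcal D\omega+w\partial_z^2\sigma-\mu\partial_z^2\omega\big)=\partial_X^2\omega+\partial_XT,\qquad w=\G_\delta\partial_X\omega,\label{2.6}\\
\partial_t\av U-\mu\partial_z^2\av U=-\av{w\widetilde\omega}.\label{2.7}
\end{gather}
If $\|T_0\|_\infty\le M$, then the maximum principle and the energy identity for \eqref{2.5} give
\begin{equation}\label{2.8}
|T|\le M,\qquad\int_0^\tau\big(\nu\|\partial_XT\|_2^2+\kappa\|\partial_zT\|_2^2\big)dt\le M^2 .
\end{equation}

The next two lemmas concern sequences of such solutions. We omit the index of the sequence.

\begin{lemma}\label{lem2}
Assume that $\|T_0\|_\infty\le M$, that $\kappa,\nu\le1$, that $\mu$ is bounded, and that
\[
N:=1+\sup_{0\le t\le\tau}\|\sigma(\cdot,t)\|_{C^2}=o(k).
\]
Then, from some index on,
\begin{equation}\label{2.9}
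\|w\|_\HH\le C,\qquad\|U(t)\|_2+\|w(t)\|_2\le C\|\partial_zw(t)\|_2+C\Big(\int_0^t\|\partial_zw\|_2^2\Big)^{1/2},
\end{equation}
where $C$ depends only on $M$. Moreover,
\begin{equation}\label{2.10}
r:=w+\G_\delta\widetilde T\to0\quad\text{in }\HH .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\widetilde\omega\|_2\le\|\partial_X\omega\|_2$ and $\|w\|_2\le\|\partial_zw\|_2\le\|\partial_X\omega\|_2$. Multiplying \eqref{2.6} by $\omega$ and using $\av w=0$, we get
\[
\frac1{2k^2}\frac d{dt}\|\omega\|_2^2+\|\partial_X\omega\|_2^2\le M\|\partial_X\omega\|_2+\frac N{k^2}\|\partial_X\omega\|_2^2 .
\]
Once $N\le k^2/4$, this gives
\begin{equation}\label{2.11}
k^{-2}\sup_t\|\omega\|_2^2+\int_0^\tau\|\partial_X\omega\|_2^2\,dt\le C,
\end{equation}
and hence the first bound in \eqref{2.9}. Next, $\|\widetilde U\|_2\le\|\partial_XU\|_2=\|\partial_zw\|_2$, while \eqref{2.7} implies
\[
\|\av U(t)\|_2\le\int_0^t\sup_z\|w\|_{L^2_X}\|\widetilde\omega\|_2\le\int_0^t\|\partial_zw\|_2\|\partial_X\omega\|_2 .
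\]
With \eqref{2.11}, this proves the second bound.

Let $\Gamma=\widetilde\omega+\partial_X^{-1}\widetilde T$, so that $r=\G_\delta\partial_X\Gamma$. The sine coefficients of $\omega$ and $T$ satisfy
\begin{align*}
\partial_t\omega_n&=k^2\partial_X^2\Gamma_n-\partial_X\!\int_0^1(\sigma+U)\omega e_n\,dz+\int_0^1\big(w\omega e_n'-w\,\partial_z^2\sigma\,e_n+\mu\omega e_n''\big)dz,\\
\partial_tT_n&=\nu\partial_X^2T_n-\partial_X\!\int_0^1(\sigma+U)Te_n\,dz+\int_0^1\big(wTe_n'+\kappa Te_n''\big)dz .
\end{align*}
By \eqref{2.9}, $U$ is bounded in $L^2_tH^1_XL^2_z\subset L^2_tL^\infty_XL^2_z$. Thus, by \eqref{2.11}, the first integral in the equation for $\omega_n$ is $O(Nk)$ in $L^2_tL^2_X$, and the second is $O(Nk)$ in $L^2_tL^1_X$. Using also \eqref{2.8} and the embedding $L^1(\TT)\subset H^{-1}(\TT)$, we obtain
\[
\|\partial_t\Gamma_n-k^2\partial_X^2\Gamma_n\|_{L^2_tH^{-1}_X}\le C_nNk .
\]
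Since $\Gamma_n$ has mean zero and is bounded at $t=0$, the energy estimate for the heat equation gives $\|\partial_X\Gamma_n\|_{L^2}\le C_nN/k\to0$. As $\partial_X\Gamma$ is bounded in $L^2$, \eqref{2.10} follows from \eqref{2.3}.
\end{proof}

The next lemma says that a strongly sheared region generates no vertical velocity. Its proof adapts the Fourier argument of \cite{GLPS}.

\begin{lemma}\label{lem3}
In addition to the hypotheses of Lemma \ref{lem2}, let $\mathcal O\subset(0,1)\times(0,\tau)$ be an open set in the $(z,t)$ plane. Assume that, for some sequence $h\to0$,
\begin{equation}\label{2.12}
h^4|\partial_z\sigma|\to\infty,\qquad h\,\frac{|\nabla_{z,t}\partial_z\sigma|}{|\partial_z\sigma|}\to0,\qquad\text{locally uniformly in }\mathcal O .
\end{equation}
Then $\G_\delta(\one_{\mathcal O}\widetilde T)\to0$ in $\HH$. If $\kappa>0$ is constant along the sequence, then also $\one_{\mathcal O}\widetilde T\to0$ in $L^2(D\times(0,\tau))$.
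\end{lemma}

\begin{proof}
Fix a compact subset of $\mathcal O$, and let $Q$ be a square of side $h$ which meets it, with lower corner $(z_Q,t_Q)$. The quantities $o(\cdot)$ below are uniform in $Q$. Set $z=z_Q+hz'$ and $t=t_Q+ht'$, and shift $X$ by a primitive in time of $\sigma(z_Q,t)$. With $R=h^2\partial_z\sigma(z_Q,t_Q)$, equation \eqref{2.5} becomes, on $\TT\times(0,1)^2$,
\[
\partial_{t'}T+Rz'\partial_XT=\partial_Xq_1+\partial_{z'}q_2,
\]
where
\[
q_1=\big[Rz'-h\sigma(z,t)+h\sigma(z_Q,t)\big]T-hUT+h\nu\partial_XT,\qquad q_2=\kappa\partial_zT-wT .
\]
By \eqref{2.12}, the bracket is $o(|R|)$ and $h^2|R|\to\infty$. By \eqref{2.8} and \eqref{2.9}, the remaining terms are $O(h^{-1})$ in $L^2(dX\,dz'\,dt')$. Thus $q_1$ and $q_2$ are $o(|R|)$ in $L^2$.

Let $f=\chi_0\widetilde T$, where $\chi_0\in C_c^\infty((0,1)^2)$. Then
\[
\partial_{t'}f+Rz'\partial_Xf=\partial_Xf_1+\partial_{z'}f_2+f_3,\qquad\|f_i\|_{L^2}=o(|R|).
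\]
Take the Fourier transform in $(X,t')$, with dual variables $(l,\varpi)$. Only $l\ne0$ occurs. With $\xi=z'+\varpi/(Rl)$, we have
\[
iRl\xi\,\hat f=il\hat f_1+\partial_{z'}\hat f_2+\hat f_3 .
\]
Let $d\in(0,1)$ and split $\hat f=\chi(\xi/d)\hat f+(1-\chi(\xi/d))\hat f$, with $\chi$ as in the proof of Lemma \ref{lem1}. Using the equation in the second part and integrating by parts in $z'$, we get
\[
\Big|\int\hat f\,dz'\Big|\le Cd^{1/2}\|\hat f\|_{L^2_{z'}}+\frac C{|R|d^2}\sum_{i=1}^3\|\hat f_i\|_{L^2_{z'}} .
\]
Apply Plancherel's theorem, pass to the limit along the sequence, and then let $d\to0$ and $\chi_0\to1$. We conclude that $A_Q=\int_0^1\widetilde T\,dz'$ tends to zero in $L^2(dX\,dt')$, uniformly in $Q$.

Now let $\psi\in C_c(\mathcal O)$, and cover its support by a grid of such squares. By uniform continuity and the Cauchy--Schwarz inequality,
\[
\Big\|\int_0^1\psi\widetilde T\,dz\Big\|_{L^2(dX\,dt)}^2\le C\sum_Qh^2\|A_Q\|_{L^2}^2+o(1)\to0 .
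\]
Since $T$ is bounded, the same holds by density for every bounded $\psi$ which vanishes outside $\mathcal O$. The choice $\psi=\one_{\mathcal O}e_n$ and \eqref{2.3} give the first assertion. If $\kappa>0$ is fixed and $\psi\in C_c^\infty(\mathcal O)$, then $\partial_z(\psi\widetilde T)$ is bounded in $L^2$, and each sine coefficient of $\psi\widetilde T$ tends to zero. Hence $\psi\widetilde T\to0$ in $L^2$, and the second assertion follows.
\end{proof}

\section{System with a moving shear front}\label{sec3}

Throughout this section $T_*\in\mathcal P$ and $\tau\in(0,1]$ are fixed, and $M=\|T_*\|_\infty+1$. There are three small parameters, chosen in the following order: the final position $a_1$ of the front, the final amplitude $Z_1$, and the initial position $a_0<a_1/2$ of the front. \emph{The constants $C$ depend only on $T_*$, and the choices of $a_1$ and $Z_1$ do not depend on $a_0$.} The symbol $o(1)$ refers to a sequence of solutions for which all three parameters are fixed.

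\subsection{The growing mode}

After decreasing $s_*$, we may assume that $T_*'$ vanishes near $s=s_*$. For $s>0$, write
\[
T_*'=P+Q,\qquad P=s^{-3}g_+(\varphi(s))\one_{\{s<s_*\}} .
\]
The functions $P\ge0$ and $Q$ are smooth in $\{s>0\}$ and have disjoint supports there. The position of the front is
\[
\phi(t)=\tfrac12+a(t)=\sqrt{(\tfrac12+a_0)^2+Mt}.
\]
Define $t_1$ by $a(t_1)=a_1$, and set
\[
D_t=\TT\times(\phi(t),1),\qquad\mathcal O=\{0<z<\phi(t),\ 0<t<t_1\},\qquad\lambda(t)=\frac1{8a(t)^2}.
\]
On $[0,t_1]$ we have
\begin{equation}\label{3.1}
M/2\le\dot\phi\le M .
\end{equation}
Thus $t_1\le2a_1\le\tau/2$ if $a_1$ is small.

Let $\zeta(z,t)$ solve the following linear differential equation in $C([0,1])$:
\begin{equation}\label{3.2}
\partial_t\zeta=\G_0\big(\one_{\{z>\phi(t)\}}P\zeta\big),\qquad\zeta(z,0)=Z_0\sin\pi z .
\end{equation}
Put $Z(t)=\zeta(\frac12,t)$, and choose $Z_0>0$ so that $Z(t_1)=Z_1$.

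\begin{proposition}\label{prop1}
Let $a_1$ be small and $\gamma=1/(20M)$. For $0\le t\le t_1$, we have
\begin{gather}
(1-2s)Z\le\zeta\le2Z,\qquad|\partial_z\zeta|\le8Z,\qquad\text{for }0\le s\le\tfrac14,\label{3.3}\\
0.45\,\lambda Z\le\dot Z\le2\lambda Z,\qquad Z\le Z_1e^{\gamma/a_1}e^{-\gamma/a}.\label{3.4}
\end{gather}
Moreover, $a^{-3}Z$ is increasing in $t$.
\end{proposition}

\begin{proof}
The operator $\G_0$ maps nonnegative functions to nonnegative concave functions vanishing at $0$ and $1$. By Picard iteration, $\zeta(\cdot,t)$ has these properties, and \eqref{3.3} follows from concavity. Evaluating \eqref{3.2} at $z=\frac12$ gives
\[
\dot Z=\frac14\int_a^{s_*}(1-2s)P\zeta\,ds .
\]
Since $P\le s^{-3}$, this is at most $2\lambda Z$. By \eqref{2.1} and \eqref{3.3}, it is at least $(0.48\lambda-Ca^{-1})Z$, which exceeds $0.45\lambda Z$ for small $a_1$. By \eqref{3.1}, we then have $d\log Z/da\ge\gamma a^{-2}$. This gives the last bound in \eqref{3.4}, and also the monotonicity of $a^{-3}Z$ if $a_1\le\gamma/3$.
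\end{proof}

By \eqref{3.4}, there is a number $C_1$, depending only on $M$ and $a_1$, such that
\begin{equation}\label{3.5}
e^{2/\sqrt a}a^{-3}Z^{1/2}\le C_1Z_1^{1/2}\qquad\text{on }[0,t_1].
\end{equation}
The right-hand side is as small as we wish once $Z_1$ is small.

\subsection{The initial data and the shear flow}

Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,\frac12]$ and $\beta=1$ on $[1,\infty)$. We take $T_0=T_*$ for $s\le0$, and
\[
T_0=T_*(\tfrac12)+\beta(s/a_0)\big(T_*-T_*(\tfrac12)-P\,\zeta(z,0)\cos X\big)\qquad\text{for }s>0 .
\]
This function is smooth and vanishes near $z=0,1$. By \eqref{3.4}, $a_0^{-3}Z_0\to0$ as $a_0\to0$. Therefore
\begin{equation}\label{3.6}
\|T_0-T_*\|_\infty\to0\qquad\text{as }a_0\to0 .
\end{equation}
We consider only $a_0$ so small that $\|T_0\|_\infty\le M$ and $Z_0\le Z_1/2$.

Choose a smooth, even, $2$-periodic function $\Sigma(z)$ with
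\[
\Sigma P=0,\qquad\Sigma Q=Q,\qquad\text{for }\phi(0)\le z\le1 .
\]
For $b\in(0,1)$, let $\sigma=\sigma_1+\sigma_2$, where
\[
\sigma_1=\frac1{\phi(t)}\sum_{n\in\mathbb Z}\exp\Big(\frac M{4b}\Big(1-\frac{(z-2n)^2}{\phi(t)^2}\Big)\Big),\qquad
\sigma_2=b^{-1/2}e^{bt\partial_z^2}\Sigma .
\]
The first term is a multiple of a periodic heat kernel. Consequently,
\begin{equation}\label{3.7}
\partial_t\sigma=b\,\partial_z^2\sigma,\qquad\text{and in \eqref{2.4} we have}\qquad F=k^{-1}(b-\mu)(\partial_z^2\sigma,0).
\end{equation}

We call a sequence of solutions with these data \emph{admissible} if
\begin{equation}\label{3.8}
b\to0,\qquad\kappa\to0,\qquad\delta\to0,\qquad\nu\le1,\qquad\mu\text{ is bounded},\qquad k\ge e^{1/b^2}.
\end{equation}
Each derivative of $\sigma$ is $O(e^{M/b})$ for $0\le t\le\tau$. Hence $k^{-1}\sigma\to0$ in $C^\infty$, and Lemma \ref{lem2} applies.

On compact subsets of $\mathcal O$, the term $n=0$ of $\sigma_1$ is exponentially large in $1/b$ and dominates all the others. Thus $|\partial_z\sigma|$ is exponentially large there, and $|\nabla_{z,t}\partial_z\sigma|/|\partial_z\sigma|=O(1/b)$. So Lemma \ref{lem3} applies with $h=b^2$. Neither lemma uses the condition $\kappa\to0$.

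Ahead of the front the situation is the opposite. For any sequence $h>0$ with $b/h\to0$,
\begin{equation}\label{3.9}
\sigma-b^{-1/2}\Sigma\to0\qquad\text{uniformly for }\phi(t)+\tfrac h2\le z\le1,\quad0\le t\le t_1 .
\end{equation}
Indeed, $\sigma_1=O(e^{-Mh/(4b)})$ on this set, and $\sigma_2-b^{-1/2}\Sigma=O(b^{1/2})$.

\subsection{Energy inequality for the remainder}

On $D_t$, we approximate $T-T_*$ and $w$ by
\[
\theta=-e^{-\nu t}\big(P\zeta\cos X+b^{1/2}Q\,\partial_t\zeta\,\sin X\big),\qquad W=e^{-\nu t}\partial_t\zeta\,\cos X .
\]
For fixed $a_0$, the functions $\partial_t^2\zeta$, $\partial_z^2\zeta$ and $\partial_z^2\partial_t\zeta$ are bounded, by \eqref{3.2}. Using $\Sigma P=0$ and $\Sigma Q=Q$, we compute
\begin{equation}\label{3.10}
\partial_t\theta+b^{-1/2}\Sigma\,\partial_X\theta+WT_*'-\nu\partial_X^2\theta=-b^{1/2}e^{-\nu t}Q\,\partial_t^2\zeta\,\sin X=o(1).
\end{equation}
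Since $P\le s^{-3}$ and $|P'|\le Ce^{2/\sqrt s}$, it follows from \eqref{3.3} that
\begin{equation}\label{3.11}
|\theta|\le2a^{-3}Z+o(1),\qquad|\nabla_{X,z}\theta|\le Ce^{2/\sqrt a}Z+o(1),\qquad\text{on }D_t .
\end{equation}
Define the remainder and its weighted norm by
\[
\rho=T-T_*-\theta,\qquad E(t)^2=\int_{D_t}s^3\rho^2\,dX\,dz .
\]
Then $E(0)=o(1)$. If $Z_1$ is small, then $|\rho|\le2M+1$ from some index on, by \eqref{3.5} and \eqref{3.11}.

Write $\widetilde T=\one_{\mathcal O}\widetilde T+\one_{D_t}(\theta+\widetilde\rho)$. By Lemmas \ref{lem2} and \ref{lem3}, and then by \eqref{3.2} and $\delta\to0$,
\begin{equation}\label{3.12}
w=-\G_\delta\big(\one_{D_t}(\theta+\widetilde\rho)\big)+o(1)=W-\G_\delta(\one_{D_t}\widetilde\rho)+o(1),
\end{equation}
where the errors tend to zero in $L^2((0,t_1)\times\TT;H_0^1(0,1))$.

\begin{proposition}\label{prop2}
Consider an admissible sequence, and let $h\to0$ satisfy $b/h\to0$ and $\|r\|_\HH/h\to0$. Put $\eta=\beta((z-\phi(t))/h)$. Then, uniformly for $0\le t\le t_1$,
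\begin{multline}\label{3.13}
E(t)^2+\frac M4\int_0^t\!\!\int_D\partial_z\eta\,s^3\rho^2\\
\le\int_0^t\Big[(\lambda+Ca^{-3/2})E^2+Ce^{2/\sqrt a}Z\big(\|U\|_2+\|w\|_2\big)E\Big]dt'+\frac{C\kappa}h+o(1).
\end{multline}
\end{proposition}

\begin{proof}
By \eqref{2.5}, \eqref{3.9}, \eqref{3.10} and \eqref{3.12}, on the support of $\eta$ we have
\begin{equation}\label{3.14}
(\mathcal D-\nu\partial_X^2-\kappa\partial_z^2)\rho=T_*'\,\G_\delta(\one_{D_t}\widetilde\rho)-U\partial_X\theta-w\partial_z\theta+o(1),
\end{equation}
where the error tends to zero in $L^2$ of space and time. We multiply by $2\eta s^3\rho$ and integrate. There are no boundary terms, since $\rho=0$ at $z=1$. As the weight is independent of $X$, the left-hand side gives at least
\[
\frac d{dt}\int_D\eta s^3\rho^2-\int_D\rho^2(\partial_t+w\partial_z)(\eta s^3)-\kappa\int_D\rho^2\partial_z^2(\eta s^3).
\]
The last term is bounded by $C\kappa/h$. By \eqref{2.8} and \eqref{2.10}, $|w|\le M/4+|r|$. Hence, by \eqref{3.1},
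\begin{align*}
(\partial_t+w\partial_z)(\eta s^3)&=(w-\dot\phi)\,\partial_z\eta\,s^3+3w\eta s^2\\
&\le-\frac M4\partial_z\eta\,s^3+\frac Ca\eta s^3+\frac Ch|r| .
\end{align*}
The contribution of $|r|/h$ is $o(1)$ after integration in time. The two quadratic terms in \eqref{3.14} are estimated by \eqref{3.11}. In the terms $\int\eta s^3\rho^2$ and $\int\eta s^3\rho\,T_*'\G_\delta(\one_{D_t}\widetilde\rho)$, the integrands are bounded for fixed $a_0$, so replacing $\eta$ by $\one_{D_t}$ costs $O(h)$. It remains to prove that
\begin{equation}\label{3.15}
I:=\int_{D_t}s^3\rho\,T_*'\,\G_\delta(\one_{D_t}\widetilde\rho)\le\Big(\frac\lambda2+Ca^{-3/2}\Big)E^2 .
\end{equation}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and norm of $L^2((\phi,1),s^3dz)$, and set $p_1=T_*'$ and $p_2=s^{-3}$. Since $|g|\le1$,
\[
\|p_i\|^2\le\tfrac12a^{-2}+C,\qquad\|sp_i\|\le C|\log a|^{1/2},\qquad|(p_1,p_2)|=\Big|\int_\phi^1T_*'\,dz\Big|\le M .
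\]
Let $\rho_l$ be the Fourier coefficients of $\rho$ in $X$, and let $\gamma_l=G_l(\frac12,\frac12)\in[0,\frac14]$. By \eqref{2.2}, $|G_l(z,z')-\gamma_l|\le s+s'$, where $s'=z'-\frac12$. Therefore
\[
I\le\sum_{l\ne0}\Big[\gamma_l\operatorname{Re}\big((p_1,\rho_l)(\rho_l,p_2)\big)+\big(\|sp_1\|\|p_2\|+\|p_1\|\|sp_2\|\big)\|\rho_l\|^2\Big].
\]
The largest eigenvalue of $\frac12(p_1\otimes p_2+p_2\otimes p_1)$ is at most
\[
\tfrac12\big(\|p_1\|\|p_2\|+|(p_1,p_2)|\big)\le\tfrac14a^{-2}+C .
\]
It follows that $I\le\big(\frac1{16}a^{-2}+Ca^{-1}|\log a|^{1/2}\big)E^2$, which implies \eqref{3.15}.
\end{proof}

\subsection{A priori estimates on the remainder and on $w$}

\begin{proposition}\label{prop3}
Let $a_1$, and then $Z_1$, be sufficiently small. For every admissible sequence we have, from some index on,
\begin{equation}\label{3.16}
E(t)^2\le Z(t)^3,\qquad0\le t\le t_1 .
\end{equation}
For $h$ and $\eta$ as in Proposition \ref{prop2}, we have
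\begin{equation}\label{3.17}
\int_0^{t_1}\!\!\int_D\partial_z\eta\,s^3\rho^2\le CZ_1^3+\frac{C\kappa}h+o(1).
\end{equation}
Finally,
\begin{equation}\label{3.18}
\liminf\|w\|_\HH\ge Z_1/8 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $E^2\le Z^3$ on an interval $[0,t^*]\subset[0,t_1]$. Then $\|\rho\|_{L^2(D_t)}\le a^{-3/2}E\le a^{-3}Z$. By \eqref{3.11} and \eqref{3.12}, $\|\partial_zw\|_2\le Ca^{-3}Z$ up to an error which tends to zero in $L^2(0,t_1)$. Since $a^{-3}Z$ is increasing, \eqref{2.9} gives
\[
\|U\|_2+\|w\|_2\le Ca^{-3}Z\qquad\text{on }[0,t^*],
\]
up to an error of the same kind. For $t\le t^*$, the integral on the right-hand side of \eqref{3.13} is therefore at most
\[
\int_0^t\big(\lambda+Ca^{-3/2}+Ce^{2/\sqrt a}a^{-3}Z^{1/2}\big)Z^3\,dt'+o(1).
\]
We choose $a_1$ so that $Ca^{-3/2}\le0.1\lambda$. By \eqref{3.5}, we can then choose $Z_1$ so that the third term in the parentheses is also at most $0.1\lambda$. Since $\frac d{dt}Z^3\ge1.35\lambda Z^3$ by \eqref{3.4}, we obtain
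\begin{equation}\label{3.19}
E(t)^2+\frac M4\int_0^t\!\!\int_D\partial_z\eta\,s^3\rho^2\le\frac89Z(t)^3+\frac{C\kappa}h+o(1),\qquad t\le t^*,
\end{equation}
with an error which is uniform in $t$ and $t^*$.

Take $h=(b+\kappa+\|r\|_\HH)^{1/2}$, so that $\kappa/h\to0$. Since $Z\ge Z_0$ and $Z_0>0$ is fixed, \eqref{3.19} gives $E^2<Z^3$ on $[0,t^*]$ from some index on. As $E$ is continuous and $E(0)=o(1)$, this proves \eqref{3.16}. Thus \eqref{3.19} holds with $t^*=t_1$ for every $h$ allowed in Proposition \ref{prop2}, which gives \eqref{3.17}.

To prove \eqref{3.18}, we evaluate \eqref{3.12} at $z=\frac12$ and test it with $\cos X$. Since $\nu t_1\le\frac12$, the term $W$ contributes $\frac12e^{-\nu t}\dot Z\ge0.3\dot Z$. By \eqref{2.2}, \eqref{3.4} and \eqref{3.16}, the absolute value of the contribution of $\rho$ is at most
\[
\|\rho\|_{L^1(D_t)}\le a^{-1}E\le20Z_1^{1/2}\dot Z\le0.05\dot Z,
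\]
provided $Z_1$ is small. Consequently,
\[
\|w\|_\HH\ge\int_0^{t_1}\av{w\cos X}(\tfrac12,t)\,dt\ge\tfrac14(Z_1-Z_0)-o(1)\ge\tfrac18Z_1-o(1).\qedhere
\]
\end{proof}

\subsection{Dissipation at the front}

The fluctuation $\widetilde T$ has a fixed size just ahead of the front. If it is negligible just behind the front, then the front dissipates a fixed amount of variance.

\begin{proposition}\label{prop4}
Let $Z_1$ be sufficiently small. There is $c_2>0$, independent of $a_0$, such that every admissible sequence with $\nu=0$, $\kappa>0$, and
\begin{equation}\label{3.20}
b+\|r\|_\HH+\|\one_{\mathcal O}\widetilde T\|_{L^2(D\times(0,\tau))}\le\kappa^2
\end{equation}
satisfies $\liminf\kappa\int_0^\tau\|\partial_zT\|_2^2\,dt\ge c_2$.
\end{proposition}

\begin{proof}
Take $h=K\kappa$, with a constant $K$ to be chosen. By \eqref{3.20}, this choice is allowed in Proposition \ref{prop2}. For each $t$, the function $\partial_z\eta$ is a probability density on $(\phi,\phi+h)$. Hence
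\[
\int_0^{t_1}\!\!\int_D\partial_z\eta\,s^3\theta^2\to\frac12\int_0^{t_1}a^3(P\zeta)^2\big|_{z=\phi(t)}\,dt\ge c_1Z_1^2,
\]
where $c_1>0$ depends only on $T_*$ and $a_1$. For the last inequality, restrict the integral to the times when $a_1/2\le a\le a_1$. There $\zeta$ is comparable with $Z_1$, by \eqref{3.3} and \eqref{3.4}, and $P$ does not vanish identically since $a_1$ is small.

On $D_t$ we have $\widetilde T^2\ge\frac12\theta^2-\widetilde\rho^{\,2}$ and $s^3\le1$. It follows from \eqref{3.17} that
\[
\int_0^{t_1}\!\!\int_D\partial_z\eta\,\widetilde T^2\ge\frac{c_1}2Z_1^2-CZ_1^3-\frac CK-o(1)\ge\frac{c_1}4Z_1^2-o(1),
\]
if we first take $Z_1$ small and then $K$ large, both independently of $a_0$.

On the other hand, for $\phi-h<z'<\phi<z<\phi+h$,
\[
\widetilde T(z)^2\le2\widetilde T(z')^2+4h\int_0^1|\partial_z\widetilde T|^2\,dz .
\]
Averaging in $z$ with the density $\partial_z\eta$, averaging uniformly in $z'$, and integrating in $(X,t)$, we get
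\[
\int_0^{t_1}\!\!\int_D\partial_z\eta\,\widetilde T^2\le\frac2h\|\one_{\mathcal O}\widetilde T\|_{L^2}^2+4K\kappa\int_0^\tau\|\partial_zT\|_2^2\,dt .
\]
The first term on the right tends to zero by \eqref{3.20}. The conclusion follows, with $c_2=c_1Z_1^2/(16K)$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec4}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Fix $a_1$ and $Z_1$ as in Section \ref{sec3}, and set $c=\min\{Z_1^2/64,c_2\}$. Let $a_0^{(n)}\to0$ be a sequence of permitted values of $a_0$. We first work with one fixed $n$.

\textbf{Choice of the parameters.} In Theorem \ref{thm1}, take $b_j=\mu_j$ and $k_j=\lceil e^{1/b_j^2}\rceil$. The sequence is admissible, and $F=0$ by \eqref{3.7}.

In Theorem \ref{thm2}, take integers $k_j\to\infty$ with $\varepsilon_jk_j\to0$ and $\kappa_{H,j}k_j^2\le1$, and let $b_j=(\log k_j)^{-1/2}$. This sequence is admissible too. When $\varepsilon_j=0$, we shall make a more specific choice below.

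For every admissible sequence, $k_j^{-1}\sigma\to0$ in $C^\infty$. Hence the initial velocities and the forces in \eqref{2.4} tend to zero in $C^\infty$.

\textbf{The velocity and the heat flux.} By \eqref{2.9}, $v_j^1=k_j^{-1}(\sigma+U)$ tends to zero in $L^2(\Omega\times(0,\tau))$, and $\|w_j\|_\HH\le C$. By \eqref{3.18},
\begin{equation}\label{4.1}
\liminf_{j\to\infty}\int_0^\tau\|\nabla_Hv_j\|_2^2\,dt=\liminf_{j\to\infty}\|w_j\|_\HH^2\ge c .
\end{equation}
Since $\av w=0$ and $\int_Df\,\G_\delta f\ge\|\partial_z\G_\delta f\|_2^2$, it follows from \eqref{2.10} that
\begin{equation}\label{4.2}
\int_0^\tau\!\!\int_\Omega w_jT_j=-\int_0^\tau\!\!\int_D\widetilde T_j\,\G_\delta\widetilde T_j+o(1)\le-\|w_j\|_\HH^2+o(1)\le-c+o(1).
\end{equation}

\textbf{The dissipation of temperature variance.} Let $\varepsilon=\kappa_H=0$, fix $\kappa\in(0,1]$, and let $b\to0$ with $k=\lceil e^{1/b^2}\rceil$. By Lemma \ref{lem2} and the second assertion of Lemma \ref{lem3}, the left-hand side of \eqref{3.20} tends to zero. This holds both when $\mu=b$ and when $\mu$ is fixed.

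In the case $\mu=b$, we obtain $\bar b(\kappa,n)>0$ such that \eqref{3.20} holds for all $b\le\bar b(\kappa,n)$. Set $\bar\mu(\kappa)=\min_{n\le1/\kappa}\bar b(\kappa,n)$ for $\kappa\le1$, and $\bar\mu(\kappa)=1$ otherwise. If $\mu_j\le\bar\mu(\kappa_j)$ in Theorem \ref{thm1}, then \eqref{3.20} holds for each fixed $n$ and all large $j$. Proposition \ref{prop4} then gives the asserted lower bound.

In Theorem \ref{thm2} with $\varepsilon_j=0$, we treat two sets of indices separately. If $\kappa_{H,j}=0$, then $\kappa_j>0$. We take $k_j=\lceil e^{1/b_j^2}\rceil$, with $b_j$ so small that \eqref{3.20} holds, and apply Proposition \ref{prop4}. If $\kappa_{H,j}>0$, we take $k_j=\lfloor\kappa_{H,j}^{-1/2}\rfloor$ and $b_j=(\log k_j)^{-1/2}$, so that $\nu_j\to1$. By the Poincar\'e inequality and \eqref{2.10},
\[
\kappa_{H,j}\int_0^\tau\|\nabla_HT_j\|_2^2\,dt\ge\nu_j\int_0^\tau\|\widetilde T_j\|_2^2\,dt\ge\|w_j\|_\HH^2-o(1)\ge c-o(1).
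\]
Thus \eqref{1.8} holds in both cases.

\textbf{The diagonal sequence.} For each $n$ we now have a sequence of solutions with the properties above, and the constants $c$ and $C$ do not depend on $n$. Let $n=n_j\to\infty$ sufficiently slowly. The diagonal sequence retains all these properties, as well as $k_j\to\infty$. By \eqref{3.6}, it also satisfies $T_{0,j}\to T_*$ uniformly. The functions $w_j$ and $\widetilde T_j$ are bounded in $L^2$, are $2\pi/k_j$-periodic in $x$, and have mean zero in $x$. Hence they tend weakly to zero. Together with \eqref{4.1} and \eqref{4.2}, this proves (i).

\textbf{The limit temperature.} Pass to a subsequence along which $T_j\overset{*}{\rightharpoonup}T$ in $L^\infty$ and $\av{w_jT_j}\rightharpoonup\mathcal F$ in $L^2$. Then $T=T(z,t)$. Averaging \eqref{1.4} horizontally and passing to the limit, we find that $T$ has a weakly continuous representative, with
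\begin{equation}\label{4.3}
\int_0^1\psi\,\big(T(\cdot,t)-T_*\big)\,dz=\int_0^t\!\!\int_0^1\psi'\mathcal F\,dz\,dt',\qquad\psi\in C_c^\infty(0,1).
\end{equation}
Since $w_j$ vanishes at $z=0,1$,
\[
|\av{w_jT_j}|\le M\min(z,1-z)^{1/2}\|\partial_zw_j\|_2 .
\]
The integral of $|\mathcal F|$ over the set $\{\min(z,1-z)<d\}$ is therefore $O(d^{3/2})$. Cutting off at distance $d$ from the boundary and letting $d\to0$, we may take $\psi=z$ in \eqref{4.3}. By \eqref{4.2},
\[
\int_0^1z\,\big(T(\cdot,\tau)-T_*\big)\,dz=\int_0^\tau\!\!\int_0^1\mathcal F\,dz\,dt\le-c .
\]
The limiting velocity is zero, so \eqref{1.5} would force $T$ to be independent of time. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $S=T-T_*$. Multiply \eqref{1.1}, \eqref{1.2} and \eqref{1.4} by $v$, $w$ and $S$, respectively. Since $w$ has zero horizontal mean, $\int_\Omega wT_*=0$, and we obtain
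\begin{multline*}
\frac12\frac d{dt}\|(v,\varepsilon w,S)\|_2^2+\|\nabla_Hv\|_2^2+\kappa_H\|\nabla_HS\|_2^2+\kappa\|\partial_zS\|_2^2\\
\le\int_\Omega F\cdot v-\int_\Omega wS(1+T_*')-\kappa\int_\Omega T_*'\,\partial_zS .
\end{multline*}
By \eqref{1.3}, $\sup_z|w|\le\int_0^1|\nabla_H\cdot v|\,dz$. Hence the second integral is bounded by
\[
C(1+\|T_*'\|_2)\|\nabla_Hv\|_2\|S\|_2\le\tfrac12\|\nabla_Hv\|_2^2+C\|S\|_2^2 .
\]
The last term is at most $\frac\kappa2\|\partial_zS\|_2^2+\frac\kappa2\|T_*'\|_2^2$. The conclusion follows from the Gronwall inequality.
\end{proof}

\section{Appendix A: Equations for $U$ and $\omega$}

In the variables $(X,z,t)$, with $v^1=k^{-1}(\sigma+U)$, the material derivative is $\mathcal D$. Equations \eqref{1.3} and \eqref{1.4} are then \eqref{2.5}. Dividing the first component of \eqref{1.1} by $k$, and using the formula for $F$ in \eqref{2.4}, we can write \eqref{1.1} and \eqref{1.2} as
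\begin{gather}
k^{-2}\big(\mathcal DU+w\partial_z\sigma-\mu\partial_z^2U\big)-\partial_X^2U+\partial_Xp=0,\label{A1}\\
k^{-2}\delta^2\big(\mathcal Dw-\mu\partial_z^2w\big)-\delta^2\partial_X^2w+\partial_zp+T=0 .\label{A2}
\end{gather}
Since $\partial_XU+\partial_zw=0$, we have
\[
\partial_z(\mathcal DU+w\partial_z\sigma)=\mathcal D\partial_zU+w\partial_z^2\sigma,\qquad\partial_X\mathcal Dw=\mathcal D\partial_Xw .
\]
Applying $\partial_z$ to \eqref{A1} and $\partial_X$ to \eqref{A2}, and subtracting, gives the first equation in \eqref{2.6}. The second follows from $\partial_X\omega=-\partial_z^2w-\delta^2\partial_X^2w$ and $w|_{z=0,1}=0$. Finally, averaging \eqref{A1} in $X$ and using $\av w=0$, we get
\[
\partial_t\av U-\mu\partial_z^2\av U=-\av{w\,\partial_zU}.
\]
Since $\av{w\,\partial_Xw}=0$, the right-hand side equals $-\av{w\widetilde\omega}$, which gives \eqref{2.7}.

\begin{thebibliography}{99}

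\bibitem{AV} Armstrong, S., Vicol, V.: \emph{Anomalous diffusion by fractal homogenization}, Ann. PDE, \textbf{11} (2025).

\bibitem{AG} Az\'erad, P., Guill\'en, F.: \emph{Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics}, SIAM J. Math. Anal., \textbf{33} (2001), 847--859.

\bibitem{BBT} Bardos, C., Boutros, D. W., Titi, E. S.: \emph{Anomalous dissipation in a boundary-driven incompressible fluid}, arXiv:2612.20071.

\bibitem{BCE} Bianchini, R., Coti Zelati, M., Ertzbischoff, L.: \emph{Ill-posedness of the hydrostatic Euler--Boussinesq equations and failure of hydrostatic limit}, arXiv:2403.17857.

\bibitem{CLT14a} Cao, C., Li, J., Titi, E. S.: \emph{Local and global well-posedness of strong solutions to the 3D primitive equations with vertical eddy diffusivity}, Arch. Ration. Mech. Anal., \textbf{214} (2014), 35--76.

\bibitem{CLT14b} Cao, C., Li, J., Titi, E. S.: \emph{Global well-posedness of strong solutions to the 3D primitive equations with horizontal eddy diffusivity}, J. Differential Equations, \textbf{257} (2014), 4108--4132.

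\bibitem{CLT16} Cao, C., Li, J., Titi, E. S.: \emph{Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion}, Comm. Pure Appl. Math., \textbf{69} (2016), 1492--1531.

\bibitem{CLT20} Cao, C., Li, J., Titi, E. S.: \emph{Global well-posedness of the 3D primitive equations with horizontal viscosity and vertical diffusivity}, Phys. D, \textbf{412} (2020), 132606; arXiv:1703.02512.

\bibitem{CLTW} Cao, C., Li, J., Titi, E. S., Wang, D.: \emph{Global well-posedness of the 3D primitive equations with horizontal viscosity and vertical diffusivity II: close to $H^1$ initial data}, arXiv:2408.06932.

\bibitem{CT07} Cao, C., Titi, E. S.: \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math., \textbf{166} (2007), 245--267.

\bibitem{CT12} Cao, C., Titi, E. S.: \emph{Global well-posedness of the 3D primitive equations with partial vertical turbulence mixing heat diffusion}, Comm. Math. Phys., \textbf{310} (2012), 537--568.

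\bibitem{Chae} Chae, D.: \emph{Global regularity for the 2D Boussinesq equations with partial viscosity terms}, Adv. Math., \textbf{203} (2006), 497--513.

\bibitem{DP} Danchin, R., Paicu, M.: \emph{Global existence results for the anisotropic Boussinesq system in dimension two}, Math. Models Methods Appl. Sci., \textbf{21} (2011), 421--457.

\bibitem{DL} DiPerna, R. J., Lions, P.-L.: \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math., \textbf{98} (1989), 511--547.

\bibitem{DEIJ} Drivas, T. D., Elgindi, T. M., Iyer, G., Jeong, I.-J.: \emph{Anomalous dissipation in passive scalar transport}, Arch. Ration. Mech. Anal., \textbf{243} (2022), 1151--1180.

\bibitem{GLPS} Golse, F., Lions, P.-L., Perthame, B., Sentis, R.: \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal., \textbf{76} (1988), 110--125.

\bibitem{Grenier} Grenier, E.: \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math., \textbf{53} (2000), 1067--1091.

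\bibitem{GS} Guo, Y., Strauss, W. A.: \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math., \textbf{48} (1995), 861--894.

\bibitem{HL} Hou, T. Y., Li, C.: \emph{Global well-posedness of the viscous Boussinesq equations}, Discrete Contin. Dyn. Syst., \textbf{12} (2005), 1--12.

\bibitem{JS} Jia, H., \v Sver\'ak, V.: \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal., \textbf{268} (2015), 3734--3766.

\bibitem{LLT} Larios, A., Lunasin, E., Titi, E. S.: \emph{Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion}, J. Differential Equations, \textbf{255} (2013), 2636--2654.

\bibitem{LT} Li, J., Titi, E. S.: \emph{The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation}, J. Math. Pures Appl., \textbf{124} (2019), 30--58.

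\bibitem{LTW} Lions, J.-L., Temam, R., Wang, S.: \emph{On the equations of the large-scale ocean}, Nonlinearity, \textbf{5} (1992), 1007--1053.

\bibitem{Lions} Lions, P.-L.: \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LW} Luo, F., Wang, Q.: \emph{Global stability and sharp decay for the two-dimensional non-rotating primitive equations without thermal diffusion}, arXiv:2610.16029.

\bibitem{LWD} Luo, F., Wang, Q., Du, Z.: \emph{Local Hadamard well-posedness of the 2D primitive equations without thermal diffusion under strict stratification}, arXiv:2610.17995.

\bibitem{PZ} Pu, X., Zhou, W.: \emph{Rigorous derivation of the full primitive equations by the scaled Boussinesq equations with rotation}, arXiv:2105.10621.

\bibitem{Tz} Tzavaras, A. E.: \emph{Sustained oscillations in hyperbolic-parabolic systems}, arXiv:2404.18457.

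\bibitem{Vishik} Vishik, M.: \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part I}, arXiv:1805.09426.

\end{thebibliography}
\end{document}
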